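\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lo}{\rightarrow}
\newcommand{\black}{{\blacksquare}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\asdim}{{\rm asdim}\,}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{\bf Asymptotic property C for linear groups and group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove two results on Dranishnikov's asymptotic property C:\\
\emph{Every countable linear group, over any field, has asymptotic property C. An extension of a group with asymptotic property C by another such group has asymptotic property C.}\\
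The first rests on a fixed-scale splitting theorem.
\end{abstract}

\begin{section}{Introduction}

An \textbf{$r$-chain} in a metric space is a finite sequence whose consecutive terms are at distance at most $r$. A set is \textbf{$r$-connected} if any two of its points are joined by an $r$-chain inside it, and the maximal $r$-connected subsets of a set are its \textbf{$r$-components}. We call a set \textbf{$r$-scattered} if its $r$-components are uniformly bounded. Equivalently, it is the union of a uniformly bounded family which is \textbf{$r$-disjoint}, that is, points of different members are more than $r$ apart. In these terms $\asdim X\leq k$ means that for every $r$ the space $X$ is a union of $k+1$ sets which are $r$-scattered. The space $X$ has \textbf{asymptotic property C} \cite{Dr} if for every sequence $R_1,R_2,\dots$ of positive numbers there is a finite cover $X=A_1\cup\dots\cup A_m$ in which $A_i$ is $R_i$-scattered. A map is \textbf{coarsely continuous} if for every $t$ there is $s$ such that points at distance at most $t$ have images at distance at most $s$. Countable groups are given proper left-invariant metrics, whose choice does not matter.

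Our principal results are the following.

\begin{theorem}\label{linear}
For every field $K$, every countable subgroup of $\GL_n(K)$ has asymptotic property C.
\end{theorem}

\begin{theorem}\label{extension}
Let $1\lo H\lo G\lo Q\lo 1$ be an exact sequence of countable groups. If $H$ and $Q$ have asymptotic property C, then so does $G$.
\end{theorem}

\begin{corollary}\label{more}
Countable subgroups of Lie groups with finitely many components have asymptotic property C. So do finitely generated subgroups of $\GL_n(\Lambda)$ for every commutative ring $\Lambda$.
\end{corollary}

Guentner, Tessera and Yu \cite{GTY} showed that countable linear groups have finite decomposition complexity and that this property is closed under extensions. Dranishnikov and Zarichnyi \cite[Question 4.3]{DZ} then asked whether every group with (straight) finite decomposition complexity has asymptotic property C. Theorem \ref{linear} settles the linear case of their question. It applies, for instance, to ${\rm SL}_n(\Z[x])$ and $\GL_n(\Q)$, whose asymptotic dimension is infinite for $n\geq2$. The linear groups $\bigoplus_\N\Z$ and $\Z\wr\Z$ were treated by Yamauchi \cite{Ya} and by Zhu and Wu \cite{ZW}. Bell and Nag\'orko \cite{BN} proved Theorem \ref{extension} for direct products and under the assumption $\asdim H<\infty$; see also \cite{BG}. We do not answer the question of \cite{DZ} in full. In particular, we prove nothing about arbitrary direct unions or about elementary amenable groups in general.

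Theorem \ref{splitting} below bears some resemblance to the factorization theorem of Dydak, Levin and Siegert \cite{DLS}. In their proof two covers play different roles. One supplies the number of colors, while the other, pulled back from the target of the map, decides how the members of the first are grouped and split. The dimension of the outcome therefore does not depend on the target. A similar division of roles appears here at a single scale, for two maps $p: X\lo Y$ and $q: X\lo Z$ with a common domain.

Let $A\subset X$. We say that $A$ is \textbf{$r$-scattered over $p$} if the $p$-images of the $r$-components of $A$ are uniformly bounded. We say that $p$ \textbf{$r$-dominates} $q$ on $A$ if for every $D$ there is $D'$ such that $\diam p(C)\leq D$ implies $\diam q(C)\leq D'$ for all $r$-connected $C\subset A$.

\begin{theorem}\label{splitting}
Let $p: X\lo Y$ and $q: X\lo Z$ be coarsely continuous, with $\asdim Y\leq k$ and $\asdim Z<\infty$. Suppose that $p$ $r$-dominates $q$ on $A\subset X$. Then for every $R>0$ we can write
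$$A=A_0\cup A_1\cup\dots\cup A_{k+1},$$
where $A_0$ is $r$-scattered over $p$ and $A_1,\dots,A_{k+1}$ are $R$-scattered over $q$.
\end{theorem}

Thus, once $A_0$ is removed, $q$ behaves at scale $R$ as if it factored through a $k$-dimensional space, however large $\asdim Z$ is.

Several ideas are borrowed. Families of walls in general position go back to Kolmogorov and Ostrand \cite{Os}. Moving a cut from one region to the next is the device of \cite{Ya}, and it has a classical counterpart in Toru\'nczyk's work on finite-dimensional maps \cite{To}. The use of norms on a field comes from \cite{GHW} and \cite{GTY}.

Section 2 turns Theorem \ref{splitting} into a criterion for asymptotic property C. Linear groups are treated in Section 3 and extensions in Section 4. The proof of Theorem \ref{splitting} is postponed to Section 5.

\end{section}

\begin{section}{Scattered and tame sets}

Targets of maps are allowed to be pseudometric spaces. Finite products carry the maximum metric, and a finite product of spaces of finite asymptotic dimension has finite asymptotic dimension. Asymptotic property C passes to subspaces. Since empty sets are allowed in a cover, the scales $R_i$ in its definition may be indexed by any countably infinite set. We then ask for a cover by sets $A_i$ of which all but finitely many are empty.

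The first statement is the usual estimate behind the finite union theorem, see \cite{BD}.

\begin{proposition}\label{union}
Suppose that the $\rho$-components of $A$ have diameter at most $b$ and the $(b+2\rho)$-components of $A'$ have diameter at most $M$. Then the $\rho$-components of $A\cup A'$ have diameter at most $M+2b+2\rho$.
\end{proposition}
{\bf Proof.} Take a $\rho$-chain in $A\cup A'$. If it misses $A'$, its diameter is at most $b$. Otherwise its terms lying in $A'$ form a $(b+2\rho)$-chain, and every other term is within $b+\rho$ of one of them. $\black$

\begin{definition}
A subset $A$ of $X$ is \textbf{$r$-tame} if there is a coarsely continuous map $p: X\lo Y$ with $\asdim Y<\infty$ which $r$-dominates the identity map of $X$ on $A$. We then say that $p$ \textbf{tames} $A$ at scale $r$.
\end{definition}

It is essential that $p$ is defined and coarsely continuous on all of $X$. Note that an $r$-tame set is $r'$-tame for $r'\leq r$. Note also that if $p$ tames $A$ at scale $r$, then every subset of $A$ which is $r$-scattered over $p$ is $r$-scattered.

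\begin{proposition}\label{criterion}
Suppose that for every sequence $R_1,R_2,\dots$ the space $X$ has a finite cover by sets $A_i$ such that $A_i$ is $R_i$-tame. Then $X$ has asymptotic property C.
\end{proposition}
{\bf Proof.} Let $(R_i)_{i\in\N}$ be given. Partition $\N$ into infinite sets $I$ and $I_{ij}$, where $i\in I$ and $j\in\N$. Apply the hypothesis to the scales indexed by $I$. We get a finite set $J\subset I$ and a cover $\{A_i: i\in J\}$ of $X$, where $A_i$ is tamed at scale $R_i$ by a map $p_i$ to a space of asymptotic dimension at most $k_i$.

For each $i\in J$ and $1\leq j\leq k_i+1$ apply the hypothesis to the scales indexed by $I_{ij}$. We get a finite set $J_{ij}\subset I_{ij}$ and a cover $\{T_l: l\in J_{ij}\}$ of $X$, where $T_l$ is tamed at scale $R_l$ by a map $q_l$. Only finitely many indices $l$ occur. Let $q$ be the map whose coordinates are all these $q_l$, and let $R$ be the largest of the corresponding $R_l$.

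Since $q$ is coarsely continuous, $p_i$ $R_i$-dominates $q$ on $A_i$. Theorem \ref{splitting} gives
$$A_i=A_{i,0}\cup A_{i,1}\cup\dots\cup A_{i,k_i+1}.$$
The set $A_{i,0}$ is $R_i$-scattered over $p_i$, so it is $R_i$-scattered. For $j\geq1$ the set $A_{i,j}$ is $R$-scattered over $q$. Hence, for $l\in J_{ij}$, the set $A_{i,j}\cap T_l$ is $R_l$-scattered over $q_l$. As it lies in $T_l$, it is $R_l$-scattered.

Assign the index $i$ to $A_{i,0}$ and the index $l$ to $A_{i,j}\cap T_l$. These finitely many sets cover $X$, and no index is used twice. $\black$

\end{section}

\begin{section}{Linear groups}

By a \textbf{norm} on a field $K$ we mean a non-archimedean one: a multiplicative function $\gamma: K\lo[0,\infty)$ which vanishes only at $0$ and satisfies $\gamma(a+b)\leq\max\{\gamma(a),\gamma(b)\}$. It need not be discrete. We use the standard fact that a norm extends to every field extension.

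For a matrix $g$, let $\|g\|_\gamma$ be the largest norm of an entry. For an embedding $\sigma: K\lo\C$, let $\|g\|_\sigma$ be the operator norm of $\sigma(g)$. With $\nu$ standing for either $\gamma$ or $\sigma$, put
$$\ell_\nu(g)=\log\max\{\|g\|_\nu,\|g^{-1}\|_\nu\},\qquad d_\nu(g,h)=\ell_\nu(g^{-1}h).$$
This is a left-invariant pseudometric on $\GL_n(K)$. The next two propositions are variants of results in \cite{GHW} and \cite{GTY}. We give proofs of the forms that we need, because our fields are not assumed to be finitely generated.

\begin{proposition}\label{dimension}
Each of the spaces $(\GL_n(K),d_\nu)$ has finite asymptotic dimension.
\end{proposition}
{\bf Proof.} It is proved in \cite{GTY} that $\GL_n(\C)$, with the pseudometric defined by the operator norm, has finite asymptotic dimension. This covers embeddings $\sigma$.

Let $\gamma$ be a norm and $O=\{a\in K:\gamma(a)\leq1\}$. The elements of $\GL_n(O)$ have length zero. Given $g\in\GL_n(K)$, move an entry of largest norm in the last row to the last column, and use it to clear the rest of this row. These are column operations over $O$. Continuing upwards, we see that $g$ is at distance zero from the group $T$ of invertible upper triangular matrices. So it suffices to consider $T$.

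Let $U\subset T$ be the group of unipotent matrices. For $t\geq0$ the matrices $u\in U$ with $\gamma(u_{ij})\leq e^{(j-i)t}$ for all $i<j$ form a subgroup. It contains the $t$-ball of $U$ about $1$, and its elements have length at most $(n-1)t$. Hence the $t$-components of $U$ have diameter at most $(n-1)t$.

The homomorphism $\delta: T\lo\R^n$, $\delta(g)=(\log\gamma(g_{ii}))_i$, is $1$-Lipschitz. Let $C\subset T$ be $r$-connected with $\diam\delta(C)\leq D$. After a translation we may assume that $1\in C$. Then every element of $C$ is the product of an element of $U$ and a diagonal matrix of length at most $D$. So $C$ lies within $D$ of an $(r+2D)$-component of $U$, and $\diam C\leq(n-1)(r+2D)+2D$. It follows that the $\delta$-preimage of an $r$-scattered set is $r$-scattered. Thus $\asdim T\leq\asdim\R^n=n$. $\black$

\begin{proposition}\label{norms}
Let $K$ be a countable field.

(i) For every finitely generated subring $\Lambda\subset K$ there is a finite set $\mathcal N$ of norms on $K$ such that, for every $C>0$, the additive group
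$$\{a\in\Lambda:\ \gamma(a)\leq C\text{ for all }\gamma\in\mathcal N\}$$
is finitely generated.

(ii) For every finitely generated additive subgroup $M\subset K$ there is a finite, possibly empty, set $\Sigma$ of embeddings $K\lo\C$ such that, for every $C>0$, the set
$$\{a\in M:\ |\sigma(a)|\leq C\text{ for all }\sigma\in\Sigma\}$$
is finite.
\end{proposition}
{\bf Proof.}

(i) Let $K_0$ be the fraction field of $\Lambda$. Prime fields are perfect, so $K_0$ is a finite separable extension of the fraction field $F$ of a polynomial ring $P$ in finitely many variables over $\Z$ or $\Z/p\Z$. Take a basis $b_1=1,b_2,\dots,b_m$ of $K_0$ over $F$. Choose $0\neq f\in P$ so that the coordinates of the generators of $\Lambda$ and of all products $b_ib_j$ lie in $P[1/f]$. Then all elements of $\Lambda$ have coordinates in $P[1/f]$.

Consider the following finitely many norms on $F$: the norm $u/v\mapsto2^{\deg u-\deg v}$, and the $\pi$-adic norms for the irreducible factors $\pi$ of $f$ in $P$. An element of $P[1/f]$ on which these norms are at most $C'$ has the form $u/f^e$ with $u\in P$, where $e$ and an upper bound for $\deg u$ depend only on $C'$. Such elements lie in a finitely generated additive group.

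Extend each of these norms $\gamma$ to a norm $\bar\gamma$ on an algebraic closure $\bar F$. Let $\tau_1,\dots,\tau_m: K_0\lo\bar F$ be the embeddings over $F$. By separability the matrix $(\tau_j(b_i))$ is invertible. So the coordinates of $a\in K_0$ are fixed $\bar F$-linear combinations of $\tau_1(a),\dots,\tau_m(a)$, and a bound on all $\bar\gamma(\tau_j(a))$ gives a bound on their $\gamma$-norms. Let $\mathcal N$ consist of one extension to $K$ of each norm $\bar\gamma\circ\tau_j$. Then the group in (i) is a subgroup of a finitely generated abelian group.

(ii) In positive characteristic $M$ is finite, and we take $\Sigma=\emptyset$. In characteristic zero $M$ has a basis $a_1,\dots,a_m$ which is linearly independent over $\Q$. Since $K$ is countable, it embeds in $\C$. Let $V\subset\C^m$ be spanned by the vectors $(\sigma(a_1),\dots,\sigma(a_m))$ for all embeddings $\sigma$.

The subspace $V$ is invariant under all field automorphisms of $\C$. Its reduced row echelon basis is unique, so it is fixed by them and is therefore rational. If $V\neq\C^m$, then a nonzero rational linear form vanishes on $V$, which contradicts the independence of the $a_j$. Hence there are $\sigma_1,\dots,\sigma_m$ for which the matrix $(\sigma_i(a_j))$ is invertible. A bound on all $|\sigma_i(a)|$ then bounds the integer coordinates of $a\in M$. $\black$
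\\
\\
{\bf Proof of Theorem \ref{linear}.} Let $G\subset\GL_n(K)$ be countable. We may assume that $K$ is countable. The balls of $G$ are finite and all our pseudometrics are left-invariant, so every inclusion $G\lo(\GL_n(K),d_\nu)$ is coarsely continuous.

For $r>0$ let $\Lambda_r$ be the ring generated by the entries of the matrices in the closed $r$-ball of $G$ about $1$. Let $\mathcal N_r$ be the set of norms provided for $\Lambda_r$ by (i) of Proposition \ref{norms}, and let
$$p_r: G\lo Y_r=\prod_{\gamma\in\mathcal N_r}(\GL_n(K),d_\gamma)$$
be the diagonal map. By Proposition \ref{dimension}, $\asdim Y_r<\infty$.

\begin{claim}\label{tame}
${}$

(i) For all $r,R>0$ the map $p_r$ $r$-dominates $p_R$ on $G$.

(ii) A subset of $G$ which is $r$-scattered over $p_r$ is $r$-tame.
\end{claim}
{\bf Proof.} Let $C\subset G$ be $r$-connected with $\diam p_r(C)\leq D$, and let $g,h\in C$. Then $g^{-1}h$ is a product of elements of the $r$-ball, so its entries lie in $\Lambda_r$. They have norm at most $e^D$ for each $\gamma\in\mathcal N_r$. Therefore:
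\\

(*) the entries of all $g^{-1}h$, $g,h\in C$, lie in a finitely generated additive group $M(r,D)$ which does not depend on $C$.
\\

(i) A norm is bounded on a finitely generated additive group by its maximum on the generators. So (*) bounds $\diam p_R(C)$ in terms of $r$, $R$ and $D$.

(ii) Suppose that the $p_r$-images of the $r$-components of $A$ have diameter at most $D$. Take the set $\Sigma$ provided for $M(r,D)$ by (ii) of Proposition \ref{norms}. Let $p$ be the diagonal map from $G$ to the product of the spaces $(\GL_n(K),d_\sigma)$, $\sigma\in\Sigma$; it is constant if $\Sigma=\emptyset$. Let $C\subset A$ be $r$-connected with $\diam p(C)\leq D'$. By (*), the entries of $g^{-1}h$ for $g,h\in C$ lie in a finite set depending only on $r$, $D$ and $D'$. This bounds $\diam C$, so $p$ tames $A$ at scale $r$. $\black$
\\

Now let $R_1,R_2,\dots$ be given. Put
$$r=R_1,\qquad k=\asdim Y_r,\qquad R=\max\{R_2,\dots,R_{k+2}\}.$$
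By (i) of Claim \ref{tame} we may apply Theorem \ref{splitting} to $p_r$ and $p_R$. We obtain $G=A_0\cup\dots\cup A_{k+1}$, where $A_0$ is $r$-scattered over $p_r$ and the other sets are $R$-scattered over $p_R$. By (ii) of Claim \ref{tame}, $A_j$ is $R_{j+1}$-tame for every $j$. Proposition \ref{criterion} completes the proof. $\black$
\\
\\
{\bf Remark.} For finitely generated $G$ the argument gives more. The set $\mathcal N_r$ can then be chosen independently of $r$, so that $p_r$ is one map to a space of some asymptotic dimension $k$. Pulling back covers of this space, we see that $G$ is a union of $k+1$ sets which are $r$-tame, for every $r$. The proof of Proposition \ref{criterion} then shows that for every $r$ there is $m$ with the following property. For every $R$, the group $G$ is covered by $k+1$ sets which are $r$-scattered together with $m$ sets which are $R$-scattered.

\end{section}

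\begin{section}{Group extensions}

A space has \textbf{bounded geometry} if, for every $D$, the cardinalities of its $D$-balls have a common finite bound. Call a family of spaces \textbf{$(S_1,\dots,S_t)$-coverable} if there is $M$ such that every member is a union of sets $P_1,\dots,P_t$, where the $S_u$-components of $P_u$ have diameter at most $M$. The family has asymptotic property C \textbf{uniformly} if it is coverable for some initial segment of every infinite sequence of scales.

The fibers of the homomorphism $G\lo Q$ are isometric to $H$, and $Q$ has bounded geometry. So Theorem \ref{extension} is a special case of

\begin{theorem}\label{fibering}
Let $f: X\lo Y$ be coarsely continuous. Suppose that $Y$ has bounded geometry and asymptotic property C, and that the fibers $f^{-1}(y)$ have asymptotic property C uniformly. Then $X$ has asymptotic property C.
\end{theorem}

As in the sequences of covers witnessing asymptotic dimension in \cite{DLS}, each new scale below is chosen larger than the bounds on all the covers already built. Here the sequence is replaced by a tree.
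\\
\\
{\bf Proof.} Let $(R_i)_{i\in\N}$ be given, and partition $\N$ into infinite sets $I_1,I_2,\dots$. Choose $s_i$ so that points at distance at most $R_i$ have $f$-images at distance at most $s_i$. For each $t$ take a finite set $J_t\subset I_t$ and a cover $\{Y_i: i\in J_t\}$ of $Y$ such that $Y_i$ is $s_i$-scattered. Let $D_t$ bound the diameters of the $s_i$-components of $Y_i$ for $i\in J_t$. Let $\rho_t$ be the largest $R_i$ with $i\in J_1\cup\dots\cup J_t$.

It suffices to find a finite cover $X=X_1\cup\dots\cup X_m$ and a number $b$ such that
\\

($\dagger$) for every $B\subset Y$ with $\diam B\leq D_t$, the $\rho_t$-components of $X_t\cap f^{-1}(B)$ have diameter at most $b$.
\\

Indeed, for $i\in J_t$, an $R_i$-component of $X_t\cap f^{-1}(Y_i)$ is mapped into an $s_i$-component of $Y_i$. So these sets are $R_i$-scattered by ($\dagger$), and they cover $X$.

By bounded geometry there are colorings $c_t: Y\lo\{1,\dots,N_t\}$ such that distinct points at distance at most $D_t$ have different colors. A \textbf{word} of length $t$ is an element $w$ of $\prod_{u\leq t}\{1,\dots,N_u\}$, and $w|u$ denotes its initial segment of length $u$. We explore the tree of words while keeping a number $b$, which is $0$ at the start and never decreases. A \textbf{visit} to a word $w$ of length $t$ consists of the following steps.
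\\

Step 1. Put $S(w)=b+2\rho_t$, using the current value of $b$.

Step 2. If the family of fibers is $(S(w|1),\dots,S(w|t))$-coverable, call $w$ \textbf{terminal}. Fix such covers of the fibers and their bound $M(w)$, replace $b$ by $M(w)+2b+2\rho_t$, and end the visit.

Step 3. Otherwise visit, one after another, the $N_{t+1}$ words of length $t+1$ extending $w$, and then end the visit.
\\

We visit the words of length one in turn.

\begin{claim}\label{ends}
The procedure ends after finitely many visits.
\end{claim}
{\bf Proof.} If a visit never ends, then one of the finitely many visits made in its Step 3 begins and never ends. So, if the procedure is infinite, there are visited non-terminal words $w_1,w_2,\dots$ with $w_{t+1}|t=w_t$. The family of fibers is then not coverable for any initial segment of $S(w_1),S(w_2),\dots$. This contradicts the hypothesis. $\black$
\\

By Claim \ref{ends}, for every $y\in Y$ exactly one initial segment $w(y)$ of the sequence $c_1(y),c_2(y),\dots$ is terminal. Let $P_1(y),P_2(y),\dots$ be the cover of $f^{-1}(y)$ fixed during the visit to $w(y)$, with $P_t(y)=\emptyset$ when $t$ exceeds the length of $w(y)$. Put $X_t=\bigcup_yP_t(y)$. Only finitely many of these sets are non-empty, and they cover $X$.

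\begin{claim}
Condition ($\dagger$) holds with the final value of $b$.
\end{claim}
{\bf Proof.} Fix $t$ and $B$. Let $y_1,\dots,y_a$ be the points $y\in B$ for which $w(y)$ has length at least $t$. Their colors $c_t(y_h)$ are distinct, so the words $v_h=w(y_h)|t$ are distinct. The visits to these words therefore do not overlap in time, and we number the points in the order of these visits. Let $b_h$ be the value of $b$ at the end of the visit to $w(y_h)$, and let $b_0=0$.

We show by induction that the $\rho_t$-components of $P_t(y_1)\cup\dots\cup P_t(y_h)$ have diameter at most $b_h$. Assume this for $h$, and let $b'\geq b_h$ be the value of $b$ when the visit to $v_{h+1}$ begins. Then $S(v_{h+1})=b'+2\rho_t$. So the $(b'+2\rho_t)$-components of $P_t(y_{h+1})$ have diameter at most $M(w(y_{h+1}))$. By Proposition \ref{union}, the $\rho_t$-components of the enlarged union have diameter at most
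$$M(w(y_{h+1}))+2b'+2\rho_t.$$
This is at most $b_{h+1}$ by Step 2, because neither $b$ nor the sequence $\rho_t$ decreases. The case $h=a$ is ($\dagger$). $\black$
\\

Theorem \ref{fibering} is proved. $\black$
\\
\\
{\bf Proof of Corollary \ref{more}.} We first check that a countable abelian group $A$ has asymptotic property C. Given $r$, the $r$-ball generates a finitely generated subgroup, which has a homomorphism to some $\R^k$ with finite kernel and discrete image. Since $\R^k$ is divisible, this homomorphism extends to $A$. The extension tames $A$ at scale $r$, and Proposition \ref{criterion} applies.

Let $G$ be a countable subgroup of a Lie group whose identity component $L$ has finite index. The adjoint representation of $L$ has abelian kernel. So $G\cap L$ is an extension of a countable linear group by an abelian group, and it is normal and of finite index in $G$. Apply Theorems \ref{linear} and \ref{extension}.

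Let $G\subset\GL_n(\Lambda)$ be finitely generated. We may assume that $\Lambda$ is finitely generated. Then its nilradical $\mathfrak n$ is nilpotent and is the intersection of finitely many prime ideals $\mathfrak p_i$. The image of $G$ in $\prod_i\GL_n(\Lambda/\mathfrak p_i)$ is a subgroup of a finite product of countable linear groups. The kernel has a finite normal series with abelian quotients, given by congruence modulo the powers of $\mathfrak n$. Apply Theorems \ref{linear} and \ref{extension} again. $\black$

\end{section}

\begin{section}{Splitting Theorem}

We begin by constructing, in a space of asymptotic dimension at most $k$, arbitrarily many walls of which few pass near any point.

\begin{proposition}\label{walls}
Let $\asdim Y\leq k$, $s>0$ and $N\geq0$. Then there are sets $W_0,\dots,W_N\subset Y$ and a number $D$ such that

(i) for every $c$, the $s$-components of $Y\setminus W_c$ have diameter at most $D$;

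(ii) a set of diameter at most $s$ meets at most $k+1$ of the sets $W_c$.
\end{proposition}
{\bf Proof.} Take a cover of $Y$ by sets of diameter at most $M$ which splits into at most $k+1$ non-empty $(4N+3)s$-disjoint families $\mathcal Y_j$. Let $\varphi_j(y)$ be the distance from $y$ to the union of $\mathcal Y_j$. Put
$$W_c=\{y\in Y:\ 2cs<\varphi_j(y)\leq(2c+1)s\ \text{ for some }j\}.$$

(i) Take an $s$-chain in $Y\setminus W_c$, and choose $j$ such that its first point lies in a member of $\mathcal Y_j$. The function $\varphi_j$ starts at $0$, changes by at most $s$ at each step, and avoids the interval $(2cs,(2c+1)s]$. So it is at most $2cs$ along the chain. Every point of the chain is therefore at distance less than $(2N+1)s$ from a member of $\mathcal Y_j$. By disjointness, consecutive points give the same member. Hence $D=M+2(2N+1)s$ works.

(ii) Points of two different intervals $(2cs,(2c+1)s]$ are more than $s$ apart. So, for each $j$, the $\varphi_j$-image of a set of diameter at most $s$ meets at most one of them. $\black$
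\\
\\
{\bf Proof of Theorem \ref{splitting}.} Let $\asdim Z\leq N$. Choose $s>0$ so that points of $X$ at distance at most $\max\{r,2(k+1)R\}$ have both $p$-images and $q$-images at distance at most $s$. Take $W_0,\dots,W_N$ and $D$ from Proposition \ref{walls}. By domination there is $D'$ such that every $r$-connected $C\subset A$ with $\diam p(C)\leq D+s$ has $\diam q(C)\leq D'$.

Take a uniformly bounded cover of $Z$ which splits into $N+1$ families, each $(s+2D')$-disjoint. Enlarge every member by the closed $D'$-balls about its points. We obtain uniformly bounded $s$-disjoint families $\mathcal Z_0,\dots,\mathcal Z_N$ such that every subset of $Z$ of diameter at most $D'$ lies in a member of one of them.

Now split the wall $W_c$ by the family $\mathcal Z_c$ with the same index. Namely, for $F\in\mathcal Z_c$ put
$$L_{c,F}=A\cap p^{-1}(W_c)\cap q^{-1}(F).$$
Let $L$ be the union of all the sets $L_{c,F}$, and let $A_0=A\setminus L$. The theorem follows from the two claims below.

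\begin{claim}\label{small}
The set $A_0$ is $r$-scattered over $p$.
\end{claim}

\begin{claim}\label{large}
The set $L$ is a union of $k+1$ sets which are $R$-scattered over $q$.
\end{claim}
{\bf Proof of Claim \ref{small}.} We show, by induction on the number of terms, that the $p$-image of every $r$-chain in $A_0$ has diameter at most $D$. This is clear for one term. Let $C$ be the set of terms of a longer chain. Applying the inductive assumption to the chain without its last term, we get $\diam p(C)\leq D+s$. Hence $\diam q(C)\leq D'$, and $q(C)\subset F$ for some $c$ and some $F\in\mathcal Z_c$. Since $C$ misses $L_{c,F}$, the set $p(C)$ misses $W_c$. It is $s$-connected, so $\diam p(C)\leq D$ by (i) of Proposition \ref{walls}. $\black$
\\
\\
{\bf Proof of Claim \ref{large}.} For $x\in L$ and $0\leq j\leq k+1$, let $\Phi_j(x)$ be the set of pairs $(c,F)$ such that $L_{c,F}$ meets the closed ball of radius $jR$ about $x$. The images of this ball under $p$ and $q$ have diameter at most $s$. By (ii) of Proposition \ref{walls} at most $k+1$ values of $c$ occur in $\Phi_j(x)$. Each occurs with only one $F$, because $\mathcal Z_c$ is $s$-disjoint. Thus
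$$\emptyset\neq\Phi_0(x)\subset\Phi_1(x)\subset\dots\subset\Phi_{k+1}(x),\qquad|\Phi_{k+1}(x)|\leq k+1,$$
and two consecutive terms of this sequence coincide. So $L$ is the union of the sets
$$A_j=\{x\in L:\ \Phi_{j-1}(x)=\Phi_j(x)\},\qquad1\leq j\leq k+1.$$

If $x,y\in A_j$ are at distance at most $R$, then $\Phi_{j-1}(x)\subset\Phi_j(y)=\Phi_{j-1}(y)$, and the reverse inclusion holds by symmetry. Hence $\Phi_{j-1}$ is constant on each $R$-component $C$ of $A_j$. Choose a pair $(c,F)$ in its value. Every point of $C$ is within $kR$ of a point of $L_{c,F}$, so $\diam q(C)\leq\diam F+2s$. The families $\mathcal Z_c$ are uniformly bounded, and therefore $A_j$ is $R$-scattered over $q$. $\black$

\end{section}

\end{document}
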